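\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Lower bounds of martingale measure densities in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset L^\infty$ be the cone of claims attainable at no cost in a semimartingale market with finitely many assets, and let $f\in L^1$ be strictly positive. We prove that $f$ is dominated by an integrable element of the polar of $C$ if and only if $\limsup\E(fx_n)\le 0$ whenever the losses of $x_n\in C$ are uniformly bounded and tend to zero in probability. We find the best constant in the resulting lower bound for martingale measure densities, and the least singular mass of a finitely additive majorant. This mass can be positive for a single continuous asset, which settles in continuous time a question of Rokhlin and Schachermayer.
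\end{abstract}
\maketitle

\section{Introduction}

Fix a probability space $(\Omega,\mathcal F,\PP)$ and a convex cone $C\subset L^\infty$ of claims attainable from zero capital, subject to the no-arbitrage condition
\begin{equation}\label{NA}
C\cap L^\infty_+=\{0\}.
\end{equation}
Write $C^\circ$ for the polar of $C$ in $(L^\infty)^*$, and $\langle x,f\rangle=\E(xf)$ for $f\in L^1$. Rokhlin and Schachermayer \cite{RS06} studied the following problem.
\begin{itemize}
\item[\bf(Q)] Which $f\in L^1$ are dominated by an element of $C^\circ\cap L^1$?
\end{itemize}
In a market model one is asking for a martingale measure $\QQ$ with $d\QQ/d\PP\ge\alpha f$ for some $\alpha>0$.

By the main theorem of \cite{RS06}, $f$ has a majorant in $C^\circ$ if and only if it is bounded from above on
$$C_1=\{x\in C:x^-\le 1\}.$$
It has a majorant in $C^\circ\cap L^1$ if and only if
\begin{equation}\label{Mackey}
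\sup\{\langle x,f\rangle:x\in C,\ x^-\in O\}<\infty
\end{equation}
for some neighbourhood of zero $O$ in the Mackey topology $\tau(L^\infty,L^1)$. To use \eqref{Mackey} one has to find $O$ and to control claims with arbitrarily large losses. It is shown in \cite{RS06} that the relations
\begin{equation}\label{gap}
(f+L^1_+)\cap C^\circ=\emptyset,\qquad (f+(L^\infty)^*_+)\cap C^\circ\ne\emptyset
\end{equation}
can hold with countably many assets, and it is asked whether they can hold with finitely many.

Rokhlin \cite{R08} proved that they cannot if there are finitely many trading dates, the prices are bounded and $f>0$. Berti, Pratelli and Rigo \cite{BPR15} reached the same conclusion for finite-dimensional subspaces $C$. The analogue of (Q) in $L^p$, $1<p<\infty$, is also treated by Leitner \cite{L08}. For continuous time we know of no earlier improvement of \eqref{Mackey}.

We show that in every semimartingale market with finitely many assets, and for every strictly positive $f$, the set $C_1$ suffices to answer (Q). Condition \eqref{Mackey} can be replaced by
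\begin{equation}\label{seq}
x_n\in C_1,\quad x_n^-\to0\ \text{in probability}\quad\Longrightarrow\quad
\limsup_n\,\langle x_n,f\rangle\le0 .
\end{equation}
This condition is in the spirit of ``no free lunch with bounded risk'' \cite{S94}. When it holds, the supremum of the possible constants $\alpha$ is $1/v(f)$, where
$$v(f)=\sup_{x\in C_1}\langle 1+x,f\rangle.$$
Both facts follow from Theorem 1, which determines simultaneously the least total mass and the least singular mass of a majorant of $f$ in $C^\circ$. If an equivalent separating measure exists, the theorem also covers all $f\ge0$, cone constraints and arbitrarily many continuous assets. Corollary 2 deals with $\sigma$-martingale measures for unbounded prices.

In contrast to the case of finitely many dates, \eqref{gap} does occur for finitely many assets. In a Brownian market with non-vanishing volatility it occurs for some $f>0$ precisely when the market is incomplete (Theorem 2). Finally, we show by examples that \eqref{seq} is not sufficient for an arbitrary cone, and that \eqref{NA} alone is not enough if $f$ may vanish.

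\section{The question (Q) in continuous time}

Let $(\mathcal F_t)_{0\le t\le T}$, $T<\infty$, be a filtration satisfying the usual conditions, with $\mathcal F_T=\mathcal F$. Stopping times take values in $[0,T]\cup\{\infty\}$, and $Y_\infty=Y_T$ for any process $Y$. Integrals are written $H\cdot Y$, and $\mathcal P$ is the predictable $\sigma$-algebra on $\Omega\times(0,T]$. We refer to \cite{J79,JS03} for stochastic calculus.

Let $\X$ be a convex cone of semimartingales, each starting at $0$ and bounded from below by a constant. Put
$$C=\{x\in L^\infty:x\le X_T\ \text{for some }X\in\X\}.$$
We use the following assumptions.
\begin{itemize}
\item[(A1)] If $X\in\X$, $\varphi\ge0$ is bounded and predictable, and $\varphi\cdot X$ is bounded from below, then $\varphi\cdot X\in\X$.
\item[(A2)] There is an adapted c\`adl\`ag $\R^d$-valued process $S$ such that each $X\in\X$ satisfies $\Delta X=(H,\Delta S)$ for some predictable $H$.
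\item[(A3)] There is a separating measure equivalent to $\PP$.
\end{itemize}
Here $(\cdot,\cdot)$ is the scalar product, and a \emph{separating measure} is a probability with density in $C^\circ\cap L^1$.

In the \emph{standard model}, $S$ is a $d$-dimensional semimartingale and $\X$ consists of all integrals $H\cdot S$ bounded from below. Then (A1) and (A2) hold. By the fundamental theorem of asset pricing \cite{DS98a}, (A3) holds if and only if the norm closure of $C$ meets $L^\infty_+$ only at $0$, and if and only if $S$ has an equivalent $\sigma$-martingale measure. For locally bounded $S$, the separating measures are the absolutely continuous local martingale measures. Assumptions (A1) and (A2) also allow arbitrary convex cone constraints on the values of $H$, and any family of additional continuous assets.

The elements of $C^\circ$ are non-negative, so it is enough to consider $f\in L^1_+$. Let $g=g^r+g^s$ be the decomposition of $g\in C^\circ$ into its countably additive and purely finitely additive parts \cite{YH52}. Put
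\begin{align*}
s(f)&=\lim_{\eta\downarrow0}\,\sup\{\langle x,f\rangle:x\in C_1,\ \E x^-\le\eta\},\\
s_0(f)&=\lim_{\eta\downarrow0}\,\sup\{\langle x,f\rangle:x\in C_1,\ \PP(x\ne0)\le\eta\}.
\end{align*}
Then $0\le s_0(f)\le s(f)$, and \eqref{seq} says that $s(f)=0$. By scaling, $s(f)<\infty$ implies $v(f)<\infty$.

\begin{teo}
Let $f\in L^1_+$.
\begin{itemize}
\item[(a)] If $g\in C^\circ$ and $g\ge f$, then $\|g\|\ge v(f)$ and $\|g^s\|\ge s(f)$.
\item[(b)] Assume {\rm(A1)--(A3)} and $v(f)<\infty$. For every $\varepsilon>0$ there exists $g\in C^\circ$ such that $g^r>f$ a.s. and
$$\|g\|\le v(f)+\varepsilon,\qquad \|g^s\|=s(f)=s_0(f).$$
If all $X\in\X$ are continuous, the same holds with $\varepsilon=0$ and $g^r\ge f$.
\end{itemize}
\end{teo}

The proof starts from a value process $V$, the continuous-time counterpart of the recursion in \cite[Theorem 4.1]{R08}. We turn $V$ into a local martingale by returning the mass lost through its drift. For continuous prices a related step is known, see \cite[Proposition 3.2]{LZ07}. In general the mass has to be spread over the jumps. Correcting a drift by reweighting jumps is an idea used in \cite{DS98a,KKS15}; here the correction must also keep the process above $V$.

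Let $\X_t$ be the set of $X\in\X$ such that $X\ge-1$ and $X=0$ on $[0,t]$. Put
$$U_t=\operatorname*{ess\,sup}_{X\in\X_t}\E[f(1+X_T)\,|\,\mathcal F_t].$$
For $t<T$ let $V_t$ be the right limit of $U$ at $t$ along the points $jT2^{-k}$, and let $V_T=U_T=f$.

\begin{lem}
Assume {\rm(A1)} and $v(f)<\infty$. Then $V$ is a well-defined non-negative c\`adl\`ag process, $V_t\le U_t$ and $\E V_0\le v(f)$. If $X\in\X$ and $c+X\ge0$ for a constant $c$, then $V(c+X)$ is a supermartingale. For any stopping time $\tau$,
\begin{equation}\label{tail}
\E[V_\tau;\tau<\infty]\le\E[f;\tau<\infty]
+\sup\{\langle x,f\rangle:x\in C_1,\ x=0\text{ on }\{\tau=\infty\}\}.
\end{equation}
\end{lem}

\begin{proof}
By (A1), elements of $\X_t$ can be pasted along sets from $\mathcal F_t$, so the family defining $U_t$ is directed upwards. Since $X_T\wedge n\in C_1$ for $X\in\X_t$, monotone convergence gives $\E U_t\le v(f)$.

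Suppose first that $W=c+X$ is bounded away from zero. For $r<t$ and $Y\in\X_t$, the process
$$W_r^{-1}\bigl(I_{(r,t]}\cdot X+(W_t\wedge n)Y\bigr)$$
belongs to $\X_r$. Hence
$$U_rW_r\ge\E[(W_t\wedge n)f(1+Y_T)\,|\,\mathcal F_r].$$
Taking the supremum over $Y$ and $n$, we see that $UW$ is a supermartingale. The case $W\ge0$ follows by decreasing $c$. The regularization theorem for supermartingales now gives all assertions except \eqref{tail}.

If $\tau$ has finitely many finite values $t_i$, then \eqref{tail} holds with $U$ in place of $V$. To see this, use the claims $\sum_iI_{\{\tau=t_i\}}(Y^i_T\wedge n)\in C_1$, where $Y^i\in\X_{t_i}$. For general $\tau$, let $\tau_k$ be the first point $jT2^{-k}>\tau$ on $\{\tau<T\}$, and $\tau_k=\tau$ elsewhere. Then $\{\tau_k<\infty\}=\{\tau<\infty\}$ and $U_{\tau_k}\to V_\tau$, so Fatou's lemma applies.
\end{proof}

The second lemma concerns one period; compare \cite[Lemmas 3.1 and 3.3]{R08}. Let $m$ be a finite measure, $\mathcal G$ a sub-$\sigma$-algebra of its domain, and $\xi\in L^1(m;\R^d)$. Denote by $F$ the closed convex hull of the support of the conditional distribution of $\xi$ given $\mathcal G$, and put
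$$e=\E_m[\xi\,|\,\mathcal G],\qquad \ell(h)=\inf_{y\in F}(h,y).$$
The mean $e$ lies in the relative interior $\operatorname{ri}F$. For $\mathcal G$-measurable $H$, the function $\ell(H)$ is the largest $\mathcal G$-measurable minorant of $(H,\xi)$.

\begin{lem}
Let $a\in L^1_+(\mathcal G,m)$ and $\varepsilon>0$.
\begin{itemize}
\item[(a)] Let $\mathcal K$ be a convex cone of $\mathcal G$-measurable pairs $(H,\delta)$ with values in $\R^d\times\R$, such that $\ell(H)>-\infty$ and $\delta+a\ell(H)\le0$ a.e. Then $F$ has a $\mathcal G$-measurable selector $y$ such that $b=(a+\varepsilon)y-\varepsilon e$ satisfies $\delta+(H,b)\le0$ a.e. for each $(H,\delta)\in\mathcal K$.
\item[(b)] For any $\mathcal G$-measurable selector $y$ of $F$ there is $u\in L^1(m)$ such that $u\ge-2\varepsilon$, $\E_m[|u\xi|\,|\,\mathcal G]<\infty$ and
$$\E_m[u\,|\,\mathcal G]=a,\qquad \E_m[u\xi\,|\,\mathcal G]=(a+\varepsilon)y-\varepsilon e.$$
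\end{itemize}
\end{lem}

\begin{proof}
(a) For each rational $q\in\R^{d+1}$ choose countably many elements of $\mathcal K$ which realize $\operatorname{ess\,inf}_{\kappa\in\mathcal K}|\kappa-q|$. Together they form a sequence $(H_i,\delta_i)$ such that every element of $\mathcal K$ lies a.e. in the closure of the set of its values. It is therefore enough to obtain the inequalities $\delta_i+(H_i,b)\le0$.

Fix a point outside a suitable null set, and let $K\subset\R^{d+1}$ be the convex cone generated by the values $(H_i,\delta_i)$. On $K$ we have $\ell(h)>-\infty$ and $\delta+a\ell(h)\le0$. Indeed, the latter holds for combinations with positive rational coefficients, and a finite concave function on an open orthant is continuous.

We first find $y$ at this point. If $a=0$, take $y=e$. If $a>0$, let $K'$ be the projection of $K$ to $\R^d$, let $L$ be its linear span, and let $\pi$ be the orthogonal projection onto $L$. The function $\psi(h)=\sup\{\delta:(h,\delta)\in K\}$ on $L$ is concave and is dominated by the convex function $-a\ell$. Both are positively homogeneous and finite on $K'$, which has interior points in $L$. By Fenchel's duality theorem \cite[Theorem 31.1]{R70} there is $z\in L$ with
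$$\psi(h)\le-a(h,z)\le-a\ell(h),\qquad h\in L.$$
The second inequality means that $z$ is in the closure of $\pi F$. Since $\pi e\in\operatorname{ri}\pi F$, we have $(az+\varepsilon\pi e)/(a+\varepsilon)=\pi y$ for some $y\in F$. Then $\pi b=az$, and the first inequality gives $\delta+(h,b)\le0$ on $K$.

The set of suitable $y$ is thus non-empty. It is a countable intersection of measurable closed-valued mappings, so it has a measurable selector \cite[14.6, 14.11]{RW98}.

(b) The point $y'=((a+\varepsilon)y+\varepsilon e)/(a+2\varepsilon)$ lies in $\operatorname{ri}F$. In other words, the origin is relatively interior to the convex hull of the conditional support of $\xi-y'$. Under this condition the Dalang--Morton--Willinger theorem \cite{DMW90} provides a bounded $w>0$ with $\E_m[w(\xi-y')\,|\,\mathcal G]=0$. Take $u=(a+2\varepsilon)w/\E_m[w\,|\,\mathcal G]-2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
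(a) For $x\in C_1$ we have $\langle1+x,f\rangle\le\langle1+x,g\rangle\le\|g\|$ and
$$\langle x,f\rangle\le\langle x^-,g-f\rangle\le\E[x^-|g^r-f|]+\|g^s\|.$$
The last expectation tends to $0$ with $\E x^-$.

(b) \emph{Step 1: change of measure.} Replace $\PP$ by an equivalent separating measure and divide $f$ by its density. This divides $V$ by the density process. It does not alter $v(f)$, $s(f)$, $s_0(f)$ or the numbers $\E[V_\tau;\tau<\infty]$. So we assume that $1\in C^\circ$.

Every $X\in\X$ is then a supermartingale. Indeed, if $r<t$, $G\in\mathcal F_r$ and $X_r$ is bounded on $G$, then $(I_G(X_t-X_r))\wedge n\in C$ by (A1).

\emph{Step 2: a reference measure.} Let $V=M-A$ be the Doob--Meyer decomposition, where $M$ is a local martingale and $A$ is predictable and increasing, with $A_0=0$ and $\E A_T<\infty$. Let the stopping times $T_n>0$, $n\ge1$, exhaust the jumps of $S$, and put
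$$J=\frac1{1+|\Delta S|}\cdot\Bigl(\frac{1-\exp(-A)}2+\sum_{n\ge1}2^{-n-1}I_{[T_n,T]}\Bigr).$$
This process is increasing, and $J_T<1$.

For a process $B$ of integrable variation write $\mu_B(\Gamma)=\E(I_\Gamma\cdot B)_T$. If $B$ is adapted and $B_0=0$, it is a supermartingale exactly when $\mu_B\le0$ on $\mathcal P$. Let $m=\mu_J$ on the optional $\sigma$-algebra. Then $\mu_A\ll m$, and $\Gamma\cap\{\Delta S\ne0\}$ is evanescent whenever $m(\Gamma)=0$. We use the notation of Lemma 2 with
$$\mathcal G=\mathcal P,\qquad \xi=\Delta S\in L^1(m),\qquad a=\frac{d\mu_A|_{\mathcal P}}{dm|_{\mathcal P}}.$$

\emph{Step 3: an estimate of the drift.} Let $X\in\X$ and $W=c+X\ge0$. We have
$$VW=cV_0+W_-\cdot M-W_-\cdot A+\bigl(V_-\cdot X+[V,X]\bigr).$$
By Lemma 1 the process in parentheses is a special semimartingale. If $D^X$ is its predictable part of finite variation, then
\begin{equation}\label{decr}
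D^X-W_-\cdot A\quad\text{is decreasing and integrable.}
\end{equation}
The map $X\mapsto D^X$ is additive, and $D^{\varphi\cdot X}=\varphi\cdot D^X$ for $\varphi$ as in (A1).

Let $\X^b$ be the convex cone of those $X\in\X$ for which $\sup_t|X_t|$ is integrable, $\Delta X$ is bounded from below and $D^X$ has integrable variation. Any $X\in\X$, stopped when $|X|$ first reaches or exceeds $n$, belongs to $\X^b$ by Step 1 and \eqref{decr}. We claim that
\begin{equation}\label{drift}
\mu_{D^X}\le-a\ell(H)\,m\quad\text{on }\mathcal P,\qquad\text{if }X\in\X^b,\ \Delta X=(H,\Delta S).
\end{equation}

Let $k\ge0$ be a bounded predictable version of $\ell(H)^-$. The inequality $\Delta X\ge-k$ holds $m$-a.e., hence up to evanescence. For $\eta>0$ put $\varphi=1/(k+\eta)$. The stochastic exponential $W=\mathcal E(\varphi\cdot X)$ and its left limits are strictly positive. By (A1), the process $W-1=(W_-\varphi)\cdot X$, stopped when $W$ first exceeds $n$, belongs to $\X$. So \eqref{decr} shows that $W_-\cdot(\varphi\cdot D^X-A)$ is decreasing. Therefore $D^X-(k+\eta)\cdot A$ is decreasing, and letting $\eta\to0$ we get $\mu_{D^X}\le ak\,m$ on $\mathcal P$.

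It remains to check that $a=0$ $m$-a.e. on $\Gamma=\{\ell(H)>0\}$. On this set $\Delta X>0$ $\mu_A$-a.e. On the other hand, the predictable projection of the jumps of a supermartingale is non-positive, and $A$ is predictable. Thus
$$\E\int_0^TI_{\Gamma\cap\{A\le n\}}\Delta X\,dA\le0\quad\text{for all }n.$$
Hence $\mu_A(\Gamma)=0$, and \eqref{drift} is proved.

\emph{Step 4: a local martingale above $V$.} For $X\in\X^b$ let $\delta^X$ be the density of the $m$-absolutely continuous part of $\mu_{D^X}$ on $\mathcal P$. By \eqref{drift},
$$\mu_{D^X}\le\delta^Xm\quad\text{on }\mathcal P,\qquad \delta^X+a\ell(H)\le0.$$
The pairs $(H,\delta^X)$ with $X\in\X^b$ and $\Delta X=(H,\Delta S)$ form a convex cone. Lemma 2 gives an optional $u\in L^1(m)$ such that $u\ge-2\varepsilon$ and
\begin{equation}\label{u}
\E_m[u\,|\,\mathcal P]=a,\qquad \delta^X+\E_m[u\Delta X\,|\,\mathcal P]\le0,\quad X\in\X^b.
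\end{equation}
Here $u\Delta X\in L^1(m)$. Indeed, $\Delta X\in L^1(m)$, while $(u+2\varepsilon)\Delta X$ has an integrable lower bound and its conditional expectation has an integrable upper bound. Put
\begin{equation}\label{Z}
N=2\varepsilon+u\cdot J,\qquad Z=V+N.
\end{equation}
The process $N$ is strictly positive and has integrable variation. By \eqref{u}, $u\cdot J-A$ is a martingale, so $Z$ is a local martingale.

We show that $ZW$ is a supermartingale if $W=c+X\ge0$, $X\in\X$. We have $NW=2\varepsilon c+N_-\cdot X+(uW)\cdot J$, and $N_-\cdot X$ is a local supermartingale. So $ZW$ is the sum of a local supermartingale and
$$B=D^X-W_-\cdot A+\bigl(u(W_-+\Delta X)\bigr)\cdot J.$$
Let $\tau=\inf\{t:|X_t|\ge n\}$. The stopped process $B^\tau$ has integrable variation, and by \eqref{u}
$$\mu_{B^\tau}\le\bigl(\delta^{X^\tau}+\E_m[u\Delta X^\tau\,|\,\mathcal P]\bigr)m\le0\quad\text{on }\mathcal P.$$
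Thus $ZW$ is a non-negative local supermartingale with integrable initial value, hence a supermartingale.

If all $X\in\X$ are continuous, take instead $N=A$ and $\varepsilon=0$. Then $B=D^X$, which is decreasing by \eqref{drift} with $H=0$. The same conclusions follow, with $N\ge0$.

\emph{Step 5: the majorant.} Put $\rho_n=\inf\{t:Z_t>n\}$. The process $Z^{\rho_n}$ is a martingale, so $\E Z_{\rho_n}=\E Z_0\le v(f)+2\varepsilon$. Let $x\in C$ and $x\le X_T$, where $X\in\X$ and $W=c+X\ge0$. By Steps 1 and 4,
$$\langle x,Z_{\rho_n}\rangle\le\E[Z_{\rho_n}X_{\rho_n}]=\E[Z_{\rho_n}W_{\rho_n}]-c\,\E Z_0\le0.$$
Let $g$ be a weak-star cluster point of $(Z_{\rho_n})$ in $(L^\infty)^*$. Then $g\in C^\circ$ and $\|g\|=\E Z_0$.

The sets $\{\rho_n=\infty\}$ increase to $\Omega$, and $Z_{\rho_n}=Z_T$ on them. Hence $g-Z_T$ is non-negative and vanishes on each of these sets, so it is purely finitely additive. Therefore $g^r=Z_T=f+N_T$. Since $\sup_tN_t$ is integrable,
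\begin{equation}\label{sing}
\|g^s\|=\lim_n\E[Z_{\rho_n};\rho_n<\infty]=\lim_n\E[V_{\rho_n};\rho_n<\infty].
\end{equation}
By \eqref{tail} and part (a), $\|g^s\|\le s_0(f)\le s(f)\le\|g^s\|$. It remains to replace $\varepsilon$ by $\varepsilon/2$.
\end{proof}

We can now answer (Q). Recall that $V$ is of class (D) if its values at stopping times form a uniformly integrable family.

\begin{cor}
Let $f\in L^1_+$. Assume either {\rm(A1)--(A3)}, or that the model is standard and $f>0$ a.s. The following conditions are equivalent:
\begin{itemize}
\item[(i)] \eqref{seq} holds, that is, $s(f)=0$;
\item[(ii)] $v(f)<\infty$ and $s_0(f)=0$;
\item[(iii)] $v(f)<\infty$ and $V$ is of class {\rm(D)};
\item[(iv)] $v(f)<\infty$, and for every $\alpha>0$ with $\alpha v(f)<1$ there is an equivalent separating measure $\QQ$ with $d\QQ/d\PP\ge\alpha f$;
\item[(v)] $f$ is dominated by an element of $C^\circ\cap L^1$.
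\end{itemize}
No separating measure satisfies $d\QQ/d\PP\ge\alpha f$ with $\alpha v(f)>1$.
\end{cor}

\begin{proof}
Each condition implies $v(f)<\infty$, and hence $\langle x,f\rangle\le v(f)\|x^-\|_\infty$ on the norm closure of $C$. If $f>0$, this closure meets $L^\infty_+$ only at $0$. So (A3) holds in the second case too.

The implication (v)$\Rightarrow$(i) and the last assertion follow from Theorem 1(a), while (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v) are clear.

For (ii)$\Rightarrow$(iii), take a stopping time $\theta\le T$. Apply \eqref{tail} to the time equal to $\theta$ on $\{V_\theta>n\}$ and to $\infty$ elsewhere. Since $\PP(V_\theta>n)\le v(f)/n$, we get $\E[V_\theta;V_\theta>n]\to0$ uniformly in $\theta$.

Under (iii) the limit in \eqref{sing} is zero. Then $g/\|g\|$ is the density required in (iv), if $\varepsilon$ is small.
\end{proof}

With finitely many dates $V$ consists of finitely many integrable random variables, and (iii) reduces to $v(f)<\infty$. This recovers the criterion of \cite[Theorem 4.1]{R08}.

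If $S$ is not locally bounded, a separating measure need not be a $\sigma$-martingale measure, and one more condition appears. Call an increasing process $B$ \emph{$\sigma$-integrable} if $\E(\varphi\cdot B)_T<\infty$ for some predictable $\varphi>0$. Locally integrable increasing processes have this property. Put
$$\Lambda_t=\sum_{r\le t}|\Delta S_r|I_{\{|\Delta S_r|>1\}}.$$

\begin{cor}
In the standard model assume {\rm(A3)}, and let $f\in L^1_+$ satisfy \eqref{seq}. An equivalent $\sigma$-martingale measure with $d\QQ/d\PP\ge\alpha f$ exists for some $\alpha>0$ if and only if $V\cdot\Lambda$ is $\sigma$-integrable. In this case one exists for every $\alpha>0$ with $\alpha v(f)<1$.
\end{cor}

\begin{proof}
The process $\Lambda$ is $\sigma$-integrable under any $\sigma$-martingale measure. Indeed, if $\varphi\cdot S$ is a martingale and $0<\varphi\le1$, then $\varphi^2\cdot\Lambda$ is dominated by the locally integrable process $\sum|\varphi\Delta S|^2\wedge|\varphi\Delta S|$.

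Let $\QQ$ be as stated, with density process $Z'$. As $Z'(1+X)$ is a supermartingale for $X\in\X_t$, we have $Z'_t\ge\alpha U_t\ge\alpha V_t$. So $\alpha\E((\varphi V)\cdot\Lambda)_T\le\E_\QQ(\varphi\cdot\Lambda)_T$, which proves necessity.

For the converse, choose a $\sigma$-martingale measure in Step 1. This preserves the $\sigma$-integrability of $V\cdot\Lambda$. The jumps of $S$ larger than $1$ contribute at most $(V+V_-)\cdot\Lambda$ to the variation of $[V,S]$. The rest of this variation is locally integrable, since its jumps are bounded by $|\Delta V|$. Replacing $S$ by a suitable $\varphi\cdot S$, $\varphi>0$, we may assume that $S$ is a martingale and $[V,S]$ has integrable variation.

Let $H$ be bounded and predictable, with $(H,\Delta S)$ bounded from below. After stopping, $H\cdot S$ belongs to $\X^b$, so \eqref{drift} gives $(H,\mu_{[V,S]})\le-a\ell(H)m$ on $\mathcal P$. Taking $H$ supported by an $m$-null set, we see that $\mu_{[V,S]}=-b\,m$ on $\mathcal P$ for a predictable $b$. Then $(H,b)\ge a\ell(H)$, and $y=(b+\varepsilon e)/(a+\varepsilon)$ satisfies $(H,y)\ge\ell(H)$ for all such $H$.

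Let $y+H'$ be the point of $F$ nearest to $y$. Then $\ell(H')=(H',y)+|H'|^2$. The choice $H=H'I_{\{|H'|+|y|\le n\}}$ shows that $H'=0$, that is, $y\in F$.

Take $u$ from Lemma 2(b) and define $Z$ by \eqref{Z}. It is a strictly positive local martingale of class (D), with $Z_T\ge f$ and $\E Z_T\le v(f)+2\varepsilon$. We have $[Z,S]=[V,S]+(u\Delta S)\cdot J$ and $\E_m[u\Delta S\,|\,\mathcal P]=b$. So $\psi\cdot[Z,S]$ is a martingale for $\psi=1/(1+\E_m[|u\Delta S|\,|\,\mathcal P])$. It follows that $Z(\psi\cdot S)$ is a local martingale, and $Z_T/\E Z_T$ is the density of a $\sigma$-martingale measure.
\end{proof}

If the components of $S-S_0$ are bounded from below, the extra condition holds automatically. In that case $VS$ is special by Lemma 1, so $V\cdot\Lambda$ is locally integrable. The measure obtained is then a local martingale measure \cite{AS94}.

\section{Examples}

By Theorem 1, under (A1)--(A3) the relations \eqref{gap} hold for $f\in L^1_+$ exactly when $v(f)<\infty$ and $s(f)>0$. We begin with a whole class of markets where this happens. The construction develops the idea, due to Delbaen and Schachermayer \cite{DS98b}, of a strict local martingale whose product with a wealth process is uniformly integrable.

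\begin{teo}
Consider a standard model satisfying {\rm(A3)}. Assume that $\mathcal F_0$ is trivial, that all martingales are continuous, and that $S$ is continuous with $\sum_i[S^i]$ strictly increasing. Then \eqref{gap} holds for some strictly positive $f\in L^1$ if and only if the equivalent local martingale measure is not unique.
\end{teo}

\begin{proof}
We may assume that $\PP$ is a local martingale measure. If it is the only equivalent one, every bounded martingale is a constant plus an integral of $S$ \cite[Chap.~XI]{J79}. Then $I_G/\PP(G)-1\in C_1$ whenever $\PP(G)>0$. So $v(f)<\infty$ implies that $f$ is dominated by the constant $v(f)\in C^\circ$, and \eqref{gap} fails.

Otherwise, the density process $N$ of another such measure is a non-constant continuous martingale with $[N,S]=0$. We first build a strict local martingale from it. Choose $r>0$ with $p=\PP([N]_T\ge r)>0$, and positive numbers $r_n$ increasing strictly to $r$, such that
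$$\sum_{n\ge1}\bigl(n\PP(r_n<[N]_T<r)\bigr)^{1/2}<p/2.$$
Put $h=\sum_n(r_{n+1}-r_n)^{-1/2}I_{\{r_n<[N]\le r_{n+1}\}}$. The integral $h\cdot N$ is defined while $[N]<r$, and its bracket equals $n$ when $[N]=r_{n+1}$. So on $\{[N]_T\ge r\}$ it hits $-1/2$ before $[N]$ reaches $r$.

Let $Y$ be $1+h\cdot N$ stopped on hitting $1/2$. It is a continuous local martingale on $[0,T]$, and $[Y,S]=0$. On $\{r_n<[N]_T\le r_{n+1}\}$ the variable $Y_T-1$ coincides with one whose second moment is at most $n$. Also, $Y_T=1$ on $\{[N]_T\le r_1\}$ and $Y_T=1/2$ on $\{[N]_T\ge r\}$. By the Cauchy--Schwarz inequality, $\gamma=1-\E Y_T>0$. For $\tau_n=\inf\{t:Y_t=n+1\}$, $n\ge0$, we obtain
$$\E[Y_{\tau_n};\tau_n<\infty]=1-\E[Y_T;\tau_n=\infty]\ge\gamma.$$

Next, let $B$ be an integral of $S$ with $[B]$ strictly increasing. For instance, hold at each moment one unit of an asset maximizing $d[S^i]/d\sum_j[S^j]$. Put $k=\sum_{n\ge1}k_nI_{(\tau_{n-1},\tau_n]}$ and $\Theta=[k\cdot B]$, where the constants $k_n$ are so large that
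$$(n+1)\PP(\tau_n<\infty,\ \Theta_{\tau_n}<n)\le\gamma2^{-n-2}.$$
Let $W=\mathcal E(k\cdot B)$. Let $\rho$ be the first time $t$ at which either $W_t=4/\gamma$, or $t=\tau_n$ and $\Theta_t<n$ for some $n$. Since $WY$ is a positive local martingale, $\E[Y_\rho;\rho<\infty]\le\gamma/4+\gamma/4$. For $G_n=\{\tau_n<\rho\}$ optional sampling yields
\begin{equation}\label{lower}
\E[Y_{\tau_n};G_n]\ge\gamma-\E[Y_\rho;\rho<\infty]\ge\gamma/2.
\end{equation}
The process $Y\mathcal E(k\cdot B/2)=YW^{1/2}\exp(\Theta/8)$ is also a positive local martingale. Therefore
$$\E[W_{\tau_n}Y_{\tau_n};G_n]\le(4/\gamma)^{1/2}\exp(-n/8)\to0.$$
As $WY$ is bounded up to $\tau_n\wedge\rho$, it follows that $\E[W_\rho Y_\rho]=1$. So $(WY)^\rho$ is a martingale.

Put $f=Y_\rho\ge1/2$. If $X\in\X$ and $X_T\ge-1$, then $X\ge-1$ and $Y^\rho(1+X)$ is a non-negative local martingale. Hence $v(f)\le1$. The variables $x_n=I_{G_n}(W_\rho/W_{\tau_n}-1)$ satisfy $x_n\wedge j\in C_1$ for all $j\ge1$, and $\PP(G_n)\to0$. Finally,
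$$\E(fx_n)=\E[Y_{\tau_n};G_n]-\E[f;G_n].$$
By \eqref{lower}, $s(f)\ge\gamma/2$.
\end{proof}

For instance, take the filtration of a planar Brownian motion $(B^1,B^2)$ and $S_t=\PP(B^1_{T+1}>0\,|\,\mathcal F_t)$. Then \eqref{gap} holds in a market with one bounded continuous asset. After passing to the measure $f\PP/\E f$, it holds with $f=1$.

The remaining examples mark the limits of Theorem 1.

\medskip
{\bf Example 1.} In the presence of jumps one cannot take $\varepsilon=0$. Consider one period, a price increment $\xi$ uniform on $[-1,1]$, and $f=I_{\{\xi>0\}}$. Then $v(f)=3/4$, and $s(f)=0$ by Corollary 1. If $g\in C^\circ\cap L^1$ and $g\ge f$, then $\E[(g-f)\xi]=-1/4$. Since $\xi>-1$ a.s., this forces $\E g>3/4$.

\medskip
{\bf Example 2.} Assumption (A2) cannot be dropped. In particular, \eqref{seq} cannot replace \eqref{Mackey} for general cones. Let $\Omega$ consist of distinct points $a_{k,n}$, $b_{k,n}$, $c_k$, where $k,n\ge1$. Put $A_{k,n}=\{a_{k,j}:j\ge n\}$ and
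$$x_{k,n}=2^nI_{\{b_{k,n}\}}-I_{A_{k,n}}-2^{-k}I_{\{c_k\}}.$$
With a normalizing constant $\kappa$, let
$$\PP(a_{k,n})=\kappa2^{-k-n},\quad \PP(c_k)=\kappa2^{-k},\quad
\PP(b_{k,n})=2^{-n}\bigl(\PP(A_{k,n})+2^{-k}\PP(c_k)\bigr).$$
Let $\mathcal F_t$ be trivial for $t<T$, and let $\X$ be the linear span of the processes $x_{k,n}I_{\{t=T\}}$. Then (A1) holds, and so does (A3), because $\E x_{k,n}=0$. Define $f$ by $f(b_{k,n})\PP(b_{k,n})=2^{-k-n}$ and $f=0$ elsewhere.

Let $\mu_k$ be a finitely additive probability with $\mu_k(A_{k,n})=1$ for all $n$, and let $\delta_{c_k}$ be the point mass at $c_k$. The functionals
$$g_j=f+\sum_{k\le j}\delta_{c_k}+\sum_{k>j}2^{-k}\mu_k$$
vanish on every $x_{k,n}$, so they belong to $C^\circ$. By Theorem 1(a), $s(f)\le2^{-j}$ for all $j$. Thus \eqref{seq} holds.

However, a countably additive $\nu\in C^\circ$ dominating $f$ would satisfy
$$2^{-k}\le2^n\nu(b_{k,n})=\nu(A_{k,n})+2^{-k}\nu(c_k).$$
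Letting $n\to\infty$ gives $\nu(c_k)\ge1$ for all $k$, which is impossible. The same conclusions hold for the strictly positive function $f+1$.

\medskip
{\bf Example 3.} If $f$ may vanish, (A3) cannot be weakened to \eqref{NA}, even in a standard model with two bounded assets. Define recursively
$$L_n=\prod_{j<n}\bigl(1+M_j^{2^j}\bigr),\qquad M_n=2nL_n,\qquad n\ge1.$$
Then $M_1=2$ and $M_{n+1}\ge2M_n$. Let $\xi,R_1,R_2,\dots$ be independent, with $R_n$ uniform on $\{-1,M_n,M_n^2,\dots,M_n^{2^n}\}$. Let $\xi$ take the values
$$(-1,0)\ \text{on }\Omega_0,\qquad (1/k,1/k^2)\ \text{on }\Omega_k,\ 1\le k<\infty,\qquad (0,-1)\ \text{on }\Omega_\infty,$$
where these sets have positive probabilities and partition $\Omega$. Take $T=2$. The process $S$ starts at $0$ and jumps by $\xi$ at time $1$. On $\Omega_\infty$ its first component also jumps by $2^{-n}M_n^{-2^n}R_n$ at $t_n=1+1/n$. There is no other movement. We use the augmented natural filtration of $S$ and put $f=I_{\Omega_0}$.

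We claim that $X\in\X$ and $X_2\ge X_1$ imply $X_2=X_1$. Put $Y_n=X_{t_n}-X_1$. Then $Y_n=Y_{n+1}+\gamma_nR_n$, where $(Y_{n+1},\gamma_n)$ is independent of $R_n$. Starting from $Y_1\ge0$, we get $|\gamma_n|\le Y_{n+1}$ by induction. Hence $Y_1\le L_nY_n$.

Given $\gamma_n$, at most one value of $R_n$ puts $|\gamma_nR_n|$ in $[1/M_n,1)$. So this event has probability at most $2^{-n}$. By right-continuity $Y_n\to0$, and so $\gamma_nR_n\to0$. The Borel--Cantelli lemma shows that a.s. $|\gamma_nR_n|<1/M_n$ for all large $n$. For such $n$ we have $Y_n\le2/M_n$ and $Y_1\le1/n$. The claim follows.

Every $X\in\X$ has $X_1=(h,\xi)$ with a constant $h\in\R^2$. By the claim, $X_2\ge-c$ implies $X_1\ge-c$ for any constant $c$. Since $(h,\xi)\ge0$ only for $h=0$, another use of the claim gives \eqref{NA}.

If $x\in C_1$ and $x\le X_2$, then $h_2\le1$, and $x^-\ge-h_1/k-1/k^2$ on $\Omega_k$. Therefore
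$$\langle x,f\rangle\le-h_1\PP(\Omega_0)\le\frac{k\,\E x^-}{\PP(\Omega_k)}+\frac1k,\qquad k\ge1,$$
and \eqref{seq} holds.

Nevertheless $C^\circ\cap L^1=\{0\}$. Indeed, let $\nu$ be a measure with density in this set. From $\int_{\Omega_\infty}R_n\,d\nu=0$ we get
$$\nu(\Omega_\infty)\le2\nu(\Omega_\infty\cap\{R_n=-1\})\to0.$$
The second coordinate of $\int\xi\,d\nu=0$ now gives $\nu(\Omega_k)=0$ for $k\ge1$, and the first gives $\nu(\Omega_0)=0$.

\medskip
Our assumptions do not cover markets with transaction costs. We leave open for which of them \eqref{seq} answers (Q).

\end{document}
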